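\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\ra}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{On the lifting of a curve with a versal Barsotti-Tate group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of J.~Xia: a complete curve in characteristic $p$ which is a versal deformation of a height 2 Barsotti-Tate group lifts uniquely, together with the group, to the Witt ring. Existence and uniqueness both come from one linear equation in one unknown. The proof uses neither the deformation theory of Grothendieck and Illusie nor Dieudonn\'e crystals.
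\end{abstract}

\maketitle

\section{Introduction}

Xia shows in \cite{Xia} that a versal Barsotti-Tate (BT) group of height 2 on a complete curve $C$ singles out a lifting of $C$ to characteristic $0$. The proof there rests on the theorem of Grothendieck and Illusie \cite[4.4, 4.7]{Ill} that, over an affine base, the liftings of a BT group along a square zero ideal exist and form a torsor. It attaches an obstruction class in $H^1(C,T_C)$ to each lifting of the curve. It then computes how this class varies with the lifting, once in first order and again in higher order.

Our proof needs neither that theorem nor that class. Drinfeld's rigidity argument gives an explicit obstruction to lifting an \emph{isomorphism} of BT groups. If one of the two groups is moved along a vector field by an infinitesimal amount $j$, the obstruction becomes $a+bj$, and versality says that $b$ is a unit. So $a+bj=0$ has exactly one solution. It follows that local liftings of the curve with its group are uniquely isomorphic, and hence glue. By flat descent, the same fact shows that local liftings exist. The only substantial results on BT groups which we quote are their formal smoothness (\ref{smooth}) and the classical deformation ring of a single fiber (\ref{LT}).

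Several ideas below are borrowed. The first half of the proof of \ref{obstruction} is due to Drinfeld (see \cite[Lemma 1.1.3]{Katz}). The ring $B_\e$ in the proof of \ref{linear} is a relative version of an artinian ring in the proof of \cite[Theorem 3.11]{Xia}. If one grants the theorem of Grothendieck and Illusie, then \ref{existence} is a special case of it, and \ref{linear} follows from a property of the Kodaira-Spencer map recorded by Lau \cite[Section 5]{Lau}. Gluing unique local liftings is the usual way to lift an \'etale morphism, and the view of a versal family as a formally \'etale map to a stack of BT groups appears, for example, in \cite{MY}. Related canonical liftings of curves are obtained by Mochizuki \cite{Mochizuki} from indigenous bundles, and by Lan, Sheng, Yang and Zuo \cite{LSYZ} from Higgs-de Rham flows.

\subsection{Main result}
Let $k$ be an algebraically closed field of any characteristic $p>0$, and put $W=W(k)$ and $W_n=W/p^n$. Fix a smooth proper curve $C/k$ of genus $\geq 2$ and a BT group $G$ of height 2 on $C$. A tangent vector $v:\Spec k[\e]\to C$ at a closed point $c$, where $\e^2=0$, gives a deformation $v^*G$ of the fiber $G_c$. We call $C$ a \emph{versal deformation} of $G$ if the map
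\begin{equation}\label{versal}
T_cC\ra\{\text{deformations of $G_c$ over $k[\e]$}\}/\cong,\qquad v\mapsto v^*G
\end{equation}
is bijective for every $c$. This is the hypothesis of \cite{Xia}, since (\ref{versal}) is the fiber at $c$ of the Kodaira-Spencer map $T_C\to t_G\otimes t_{G^*}$.

\begin{thm}[{\cite[Theorem 1.2]{Xia}}]\label{main}
Suppose that $C$ is a versal deformation of $G$. Then $C$ lifts to a smooth proper curve $C'$ over $W$ on which $G$ lifts to a BT group $G'$. Between any two such liftings of the pair $(C,G)$ there is exactly one isomorphism. Moreover, between any two liftings of $G$ to $C'$ there is exactly one isomorphism over $C'$.
\end{thm}

\subsection{Structure of the paper}
The proof of \ref{main} has four steps, two in Section \ref{first} and two in Section \ref{higher}.
\begin{enumerate}[I]
\item Write down the obstruction to lifting an isomorphism of BT groups.
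\item Move one group along a vector field and solve $a+bj=0$.
\item Deduce that $(C,G)$ has a unique lifting to each $W_n$.
\item Pass from the rings $W_n$ to $W$.
\end{enumerate}

\subsection{Notation}
A lifting comes with an identification of its reduction with the given object, and isomorphisms of liftings respect these identifications. Liftings of $k$-schemes to $W_n$ or $W$ are flat. We write $\varphi^*H$ for the base change of a group $H$ along a ring homomorphism $\varphi$, and $H^*$ for its Cartier dual. A finite locally free group scheme $K$ has Hopf algebra $\cO(K)$ and augmentation ideal $I_K$, and $\omega_K=I_K/I_K^2$. A morphism $u$ acts on functions by $u^\#$.

Recall from \cite[Chapter I]{Messing} that a BT group $H$ of height 2 is a system of commutative finite locally free group schemes $K_m=H[p^m]$ of order $p^{2m}$, in which $K_m$ is the kernel of $p^m$ on $K_{m+1}$. The last condition says that
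\begin{equation}\label{BT}
\cO(K_{m+1})\otimes I_{K_{m+1}}\xrightarrow{\ y\otimes z\,\mapsto\, y\cdot[p^m]^\#z\ }\cO(K_{m+1})\ra\cO(K_m)\ra 0
\end{equation}
is exact. Multiplication by $p$ is an epimorphism of the fppf sheaf $H$.

From now on $C$ is a versal deformation of $G$. Since $p=0$ on $C$, the sheaf $\omega_G=\omega_{G[p^m]}$ does not depend on $m\geq1$. \'Etale and multiplicative groups have no nontrivial deformations, so every $G_c$ and $G_c^*$ has dimension 1. Hence $\omega_G$ and $\omega_{G^*}$ are line bundles.

\section{First order deformation}\label{first}

In this section we fix $n\geq2$ and put $q=p^n$.

\subsection{Step I}
We begin by recalling that BT groups are formally smooth.

\begin{prop}[{\cite[II, 3.3.13]{Messing}}]\label{smooth}
Let $H$ be a BT group over a ring $S$ in which $p$ is nilpotent, and let $I\subset S$ be an ideal of square zero. Then $H(S)\to H(S/I)$ is surjective.
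\end{prop}

\begin{lemma}\label{obstruction}
Let $B$ be a ring with $qB=0$ and $J\subset B$ an ideal with $J^2=0$. Let $H$ and $H'$ be liftings to $B$ of the same BT group over $B/J$. There is a $B$-linear map
\[\ob(H,H'):\omega_{H'[q]}\otimes_B\omega_{H^*[q]}\ra J\]
with the following properties.
\begin{enumerate}
\item The liftings $H$ and $H'$ are isomorphic if and only if $\ob(H,H')=0$, and the isomorphism is then unique.
\item The formation of $\ob$ commutes with base change along any homomorphism $B\to B_1$ which maps $J$ into a square zero ideal $J_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a $B$-algebra. The kernel of $H'(S)\to H'(S/JS)$ is the union of the groups $\Hom_B(\omega_{H'[p^m]},JS)$, so it is killed by $q$. Given $x\in H(S)$, use \ref{smooth} to choose $x'\in H'(S)$ with the same reduction modulo $J$. Then $\phi(x)=qx'$ does not depend on the choice. This defines a homomorphism $\phi:H\to H'$ which lifts multiplication by $q$ and commutes with the base changes in (2).

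A homomorphism $\alpha:H\to H'$ which lifts the identity satisfies $\alpha\circ q=\phi$. Since $q:H\to H$ is an epimorphism with kernel $H[q]$, there is at most one such $\alpha$, and its existence forces $\phi$ to kill $H[q]$. Conversely, if $\phi$ kills $H[q]$, then $\phi=\alpha\circ q$ for some $\alpha$. This $\alpha$ lifts the identity, so it is an isomorphism by Nakayama's lemma on each $\cO(H[p^m])$. Thus the two liftings are isomorphic exactly when the restriction
\[u:K=H[q]\ra K'=H'[q]\]
of $\phi$ is zero. In any case $u$ is zero modulo $J$.

Now $\cO(K^*)$ is the linear dual of $\cO(K)$. Consider the pairing
\[I_{K'}\times I_{K^*}\ra B,\qquad (y,\lambda)\mapsto\lambda(u^\#y).\]
As $u^\#(I_{K'})\subset J\cO(K)$, it has values in $J$ and vanishes for $y\in I_{K'}^2$. The transpose of $u^\#$ is $(u^*)^\#$, and the Cartier dual $u^*$ is also zero modulo $J$. So the pairing vanishes for $\lambda\in I_{K^*}^2$ as well. Let $\ob(H,H')$ be the induced map. It satisfies (2) because $\phi$ does, and it is zero if $u=0$. If it is zero, then $u^\#(I_{K'})$ is killed by $I_{K^*}$ and by the counit of $\cO(K)$. These together span $\cO(K^*)$, so $u^\#(I_{K'})=0$, that is, $u=0$.
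\end{proof}

\subsection{Step II}\label{setting}
Call an affine open $U=\Spec R\subset C$ \emph{small} if $T_C$ and $\omega_G\otimes\omega_{G^*}$ are free on $U$. Fix such a $U$, and generators $\partial$ and $e$ of these two line bundles.

Let $B$ be a $W_n$-algebra, and put $\bar B=B/pB$ and $J=p^{n-1}B$. Then $J^2=pJ=0$. Suppose we are given a $k$-algebra homomorphism $R\to\bar B$ and an extension of $\partial$ to a derivation of $\bar B$. For $j\in J$ put
\[\sigma_j:B\ra B,\qquad \sigma_j(y)=y+j\,\partial\bar y.\]
These are $W_n$-algebra automorphisms, equal to the identity modulo $J$, and $\sigma_i\sigma_j=\sigma_{i+j}$.

\begin{thm}\label{linear}
Let $H_0$ be a lifting of $G\otimes_R\bar B$ to $B/J$, and let $H,H'$ be liftings of $H_0$ to $B$. Then there is exactly one $j\in J$ such that $H\cong\sigma_j^*H'$ as liftings of $H_0$.
\end{thm}

\begin{proof}
We treat $j$ as a variable. The ring $B_\e=B[\e]/(\e^2,p\e)=B\oplus\bar B\e$ has the square zero ideal $J_\e=J\oplus\bar B\e$, with quotient $B/J$. Let $\iota:B\to B_\e$ be the inclusion and let $\sigma_\e(y)=y+\e\,\partial\bar y$. Then $\iota^*H$ and $\sigma_\e^*H'$ are liftings of $H_0$ to $B_\e$. Since $p$ and $\e$ kill $J_\e$, their obstruction factors through $(\omega_G\otimes\omega_{G^*})\otimes_R\bar B=\bar Be$. We identify it, and the other obstructions in this proof, with the value at $e$:
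\[\ob(\iota^*H,\sigma_\e^*H')=a+b\e,\qquad a\in J,\ b\in\bar B.\]
Apply \ref{obstruction}(2) to the $B$-algebra map $B_\e\to B$ with $\e\mapsto j$. We get
\[\ob(H,\sigma_j^*H')=a+bj.\]
By \ref{obstruction}(1), it remains to show that $b$ is a unit.

Define $\iota,\sigma_\e:R\to R[\e]$ by the same formulas. For the ideal $(\e)\subset R[\e]$, write $\ob(\iota^*G,\sigma_\e^*G)=b_0\e$ with $b_0\in R$. Over $B_\e/p=\bar B[\e]$ the pairs $(\iota^*H,\sigma_\e^*H')$ and $(\iota^*G,\sigma_\e^*G)$ become equal, so $b$ is the image of $b_0$. Evaluating at a closed point $c\in U$ gives
\[b_0(c)\,\e=\ob(G_c\otimes k[\e],\,v^*G),\]
where $v\neq0$ is the value of $\partial$ at $c$. By (\ref{versal}) the deformation $v^*G$ is nontrivial, so $b_0(c)\neq0$. Hence $b_0$ is a unit, and so is $b$.
\end{proof}

\begin{rmk}\label{difference}
We denote the element $j$ of \ref{linear} by $[H]-[H']$. From $\sigma_i\sigma_j=\sigma_{i+j}$ we get
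\[([H]-[H'])+([H']-[H''])=[H]-[H''].\]
Let $\pi:B\to B_1$ be a homomorphism of $W_n$-algebras as in \ref{setting}, whose reduction modulo $p$ is $R$-linear and commutes with $\partial$. Then $\pi\sigma_j=\sigma_{\pi(j)}\pi$, and therefore $[\pi^*H]-[\pi^*H']=\pi([H]-[H'])$.
\end{rmk}

\section{Higher order deformation}\label{higher}

\subsection{Step III}
We use \ref{linear} twice, first for uniqueness and then for existence.

\begin{prop}\label{uniqueness}
Let $U\subset C$ be open and $n\geq1$. Between two liftings $(X,H)$ and $(X',H')$ of $(U,G_U)$ to $W_n$ there is exactly one isomorphism.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Isomorphisms form a sheaf on $U$, so we may assume that $U=\Spec R$ is small. Then $X=\Spec B$ with $\bar B=R$. Put $J=p^{n-1}B$.

Modulo $p^{n-1}$ there is exactly one isomorphism. Since $X'$ is smooth over $W_n$, its underlying morphism of schemes lifts to a morphism $X\to X'$, which is an isomorphism by flatness. So we may assume that $X'=X$ and that $H$ and $H'$ lift the same group $H_0$ over $B/J$. Any isomorphism $(X,H)\to(X,H')$ then reduces to the identity of $(\Spec B/J,H_0)$.

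The $W_n$-automorphisms of $B$ which are the identity modulo $J$ are the maps $\id+\delta$ with $\delta\in\Der_{W_n}(B,J)=\Der_k(R,J)=J\partial$. In other words they are the $\sigma_j$. By \ref{linear}, exactly one of them admits an isomorphism $H\cong\sigma_j^*H'$ of liftings of $H_0$. By \ref{obstruction}(1), this isomorphism is unique.
\end{proof}

For existence we start from the deformations of one fiber. The following result is due to Lubin and Tate \cite{LT} in the connected case and to Serre and Tate in the ordinary case. Both cases are treated in \cite[\S4]{Drinfeld}.

\begin{prop}\label{LT}
A BT group of height 2 and dimension 1 over $k$ has a universal deformation over $W[[t]]$. That is, each of its deformations over a complete noetherian local $W$-algebra $S$ with residue field $k$ is induced by a unique local $W$-homomorphism $W[[t]]\to S$.
\end{prop}

\begin{prop}\label{existence}
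Let $U=\Spec R$ be small and let $A$ be a smooth $W_n$-algebra lifting $R$. Then $G_U$ lifts to $A$.
\end{prop}

\begin{proof}
Let $n\geq2$ and $J=p^{n-1}A$. By induction, $G_U$ has a lifting $H_0$ to $A/J$. We lift $H_0$ on a flat cover of $A$ and then descend.

For a closed point $c\in U$, let $\hat A_c$ be the completed local ring of $A$. By \ref{LT}, the restriction of $H_0$ to $\hat A_c/J\hat A_c$ is induced by a homomorphism from $W[[t]]$. Lifting the image of $t$, we obtain a lifting $\hat H_c$ of this restriction to $\hat A_c$. Put
\[B=\prod_{c}\hat A_c.\]
As $A$ is noetherian, tensoring with a finite $A$-module commutes with products. Hence $B$ is flat over $A$, and it is faithfully flat since every closed point occurs. For each $m$, the Hopf algebras $\cO(\hat H_c[p^m])$ are free of the same rank $p^{2m}$. So their product over $c$ is a Hopf algebra over $B$, free of that rank, whose reduction modulo $J$ is $\cO(H_0[p^m])\otimes_AB$. Products preserve the exactness of (\ref{BT}). We have therefore lifted $H_0\otimes_AB$ to a BT group $H$ over $B$.

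The derivation $\partial$ extends to $\bar B=\prod_c\hat R_c$, by continuity on each factor. It then extends to the tensor powers of $\bar B$ over $R$ by the Leibniz rule. So \ref{linear} and \ref{difference} apply to the tensor powers of $B$ over $A$ and to the coface maps between them. Let $\pi_1,\pi_2:B\to B\otimes_AB$ be the two coface maps and put
\[z=[\pi_1^*H]-[\pi_2^*H]\ \in\ p^{n-1}(B\otimes_AB)=J\otimes_AB^{\otimes2}.\]
By \ref{difference}, $z$ is a cocycle in the complex
\[J\otimes_AB\ra J\otimes_AB^{\otimes2}\ra J\otimes_AB^{\otimes3},\]
which is exact by faithful flatness \cite[Tag 023M]{Stacks}. Thus $z=\pi_1(j)-\pi_2(j)$ for some $j\in JB$. After replacing $H$ by $\sigma_{-j}^*H$ we have $z=0$, so there is an isomorphism of liftings $\pi_1^*H\cong\pi_2^*H$. It satisfies the cocycle condition, by the uniqueness in \ref{obstruction}(1). Modulo $J$ it is the canonical descent datum of $H_0\otimes_AB$. By faithfully flat descent \cite[Tag 023N]{Stacks}, applied to the Hopf algebras and to (\ref{BT}), the group $H$ descends to a lifting of $H_0$ to $A$.
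\end{proof}

\begin{cor}\label{formal}
For every $n$, the pair $(C,G)$ has a lifting $(C_n,G_n)$ to $W_n$, and the reduction of $(C_{n+1},G_{n+1})$ modulo $p^n$ is uniquely isomorphic to $(C_n,G_n)$.
\end{cor}

\begin{proof}
Cover $C$ by small opens $U_i$ which have standard smooth presentations. Each $U_i$ lifts to $W_n$ by lifting its equations, and then $G_{U_i}$ lifts by \ref{existence}. By \ref{uniqueness}, these liftings are isomorphic over the $U_i\cap U_j$, and the isomorphisms are compatible over triple intersections. So they glue. The last assertion is again \ref{uniqueness}.
\end{proof}

\subsection{Step IV}
As in \cite{Xia}, the proof ends with Grothendieck's existence theorem.

\begin{thm}[{\cite[5.1.4, 5.4.1, 5.4.5]{EGA}}]\label{EGA}
Coherent sheaves on a proper $W$-scheme, and morphisms between proper $W$-schemes, are equivalent to compatible systems of such objects over the rings $W_n$. A compatible system of proper $W_n$-schemes $X_n$ comes from a projective $W$-scheme if it carries a compatible system of line bundles which is ample on $X_1$.
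\end{thm}

\begin{proof}[Proof of \ref{main}]
The curves $C_n$ of \ref{formal} are smooth and proper over $W_n$. The line bundles $\Omega^1_{C_n/W_n}$ are compatible, and $\Omega^1_C$ is ample. So the $C_n$ come from a projective $W$-scheme $C'$. By the local criterion of flatness, $C'$ is flat, hence smooth, at the points of $C$. The only open subset of $C'$ containing $C$ is $C'$ itself, so $C'$ is smooth.

In the same way, a coherent sheaf on $C'$ is locally free if all its reductions are, and the exactness of (\ref{BT}) can be tested modulo all $p^n$. Applying \ref{EGA} to Hopf algebras, we see that BT groups on $C'$ are equivalent to compatible systems of BT groups on the $C_n$. Thus the $G_n$ come from a lifting $G'$ of $G$.

Let $(C'',G'')$ be another lifting. By \ref{uniqueness}, there is exactly one isomorphism from $(C',G')$ to $(C'',G'')$ modulo each $p^n$, and these are compatible. By \ref{EGA}, there is exactly one over $W$.

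Finally, suppose that $C''=C'$, and let $f$ be the automorphism of $C'$ underlying this isomorphism. It is the identity modulo $p$. If it is the identity modulo $p^n$, then modulo $p^{n+1}$ it differs from the identity by an element of $H^0(C,T_C)$, and this group is zero since the genus is at least 2. Hence $f=\id$, which proves the last assertion.
\end{proof}

\end{document}
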